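\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\trace}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries A short proof of the stability criteria\\[1mm] for Einstein warped products}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kr\"oncke determined when Ricci-flat cones, hyperbolic cones and exponential warped products over an Einstein manifold are stable. We prove his three theorems by one short argument. A lower bound for the Einstein operator of the base on $TT$-tensors extends to all trace-free tensors with a gain of $\frac{n}{n-1}\|\delta u\|^2$, and this gain absorbs the only mixed term that has to be estimated on the warped product. No eigenfunction expansion is needed. Noncompact Ricci-flat bases are included, and an example shows that they have to be complete.
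\end{abstract}

\section{Introduction}
On an Einstein manifold $(M^n,g)$, $n\geq2$, consider the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring{R}$ on symmetric $2$-tensors and its quadratic form
\[
Q(h)=\int_M\langle\Delta_Eh,h\rangle\,dV .
\]
The manifold is \emph{stable} if $Q(h)\geq0$ whenever $h$ has compact support, $\delta h=0$ and $\int_M\trace h\,dV=0$, and it is \emph{unstable} otherwise. It is \emph{strictly stable} if $Q(h)\geq C\|h\|_{L^2}^2$ for these $h$, with a fixed $C>0$. The form $Q$ governs the second variation of the Einstein-Hilbert action and the linearized Ricci flow; see \cite{Bes08} and the survey \cite{SS25}.

The subject of this article is the following three theorems of Kr\"oncke \cite[Theorems 1.1--1.3]{Kro17}. A $TT$-tensor is a symmetric $2$-tensor whose trace and divergence vanish.

\begin{thm}\label{thmexp}
Suppose that $(M,g)$ is complete and Ricci-flat, not necessarily compact. If it is stable, then $(\R\times M,dr^2+e^{2r}g)$ is strictly stable. If it is unstable, so is this warped product.
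\end{thm}

\begin{thm}\label{thmcone}
Suppose that $(M^n,g)$ is compact with $\ric_g=(n-1)g$. The Ricci-flat cone $(\R_+\times M,dr^2+r^2g)$ is stable if every eigenvalue of $\Delta_E$ on the $TT$-tensors of $M$ is at least $-\frac{(n-1)^2}{4}$, and unstable otherwise.
\end{thm}

\begin{thm}\label{thmhyp}
Suppose that $(M^n,g)$ is compact with $\ric_g=(n-1)g$. The hyperbolic cone $(\R_+\times M,dr^2+\sinh^2(r)g)$ is strictly stable if every eigenvalue of $\Delta_E$ on the $TT$-tensors of $M$ is at least $-\frac{(n-1)^2}{4}$, and unstable otherwise.
\end{thm}

As in \cite{Kro17}, the lower bounds on the warped product are obtained for all compactly supported tensors, with no condition on trace or divergence. Completeness is not written out in \cite[Theorem 1.1]{Kro17}. It holds in the application made there, and without it the statement is false (Proposition \ref{incomplete}).

The original proof expands a tensor in eigentensors of seven types. The resulting blocks are estimated for each warping function in turn, with additional matrix computations for $n=4,5$. Kr\"oncke and Szab\'o \cite{KS22} found a second proof of Theorem \ref{thmcone}, in which they first determine the whole spectrum of the tangential operator of the cone. Both proofs use the Lichnerowicz-Obata eigenvalue estimate.

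Our starting point is instead the proof by Hall, Haslhofer and Siepmann that the cone over $\mathbb{C}P^2$ is stable \cite[Section 5]{HHS14}. From their paper we take the expression of the gradient term as a sum of squares, the componentwise use of Hardy's inequality, and the test tensors for instability. Their estimate relies on a gauge condition and on an inequality special to $\mathbb{C}P^2$. We replace both by the fact that, for the relevant constant $\beta$, the condition
\begin{equation}\label{A}\tag{A}
Q(u)\geq-\beta\|u\|^2\qquad\text{for all compactly supported $TT$-tensors $u$ on $M$}
\end{equation}
implies the apparently stronger condition
\begin{equation}\label{B}\tag{B}
Q(u)\geq\frac{n}{n-1}\|\delta u\|^2-\beta\|u\|^2\qquad\text{for all compactly supported trace-free $u$ on $M$.}
\end{equation}
Given \eqref{B}, stability follows in all three cases by completing a single square.

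In Section \ref{section2} we bound the quadratic form of the warped product from below and derive \eqref{B} from \eqref{A} for compact $M$. Section \ref{section3} proves the theorems; it contains one further lemma, which is needed only for noncompact $M$. Section \ref{section4} is about examples and is not used in the proofs.

Our conventions are as follows. We put $\mathring{R}h_{ij}=R_{iklj}h^{kl}$, with the sign for which $\mathring{R}g=\ric_g$. The divergence is $\delta h_j=-\nabla^ih_{ij}$ and its adjoint is $(\delta^*\xi)_{ij}=\frac12(\nabla_i\xi_j+\nabla_j\xi_i)$. On forms, $\delta$ is the codifferential and $\Delta_H=d\delta+\delta d$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(M,g)$, and objects on the warped product carry a tilde. Smooth compactly supported sections are indicated by $C^\infty_{cs}$.

\section{The Einstein operator on warped products}\label{section2}
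Let $\widetilde M=I\times M$ and $\tilde g=dr^2+f(r)^2g$, where $\ric_g=(n-1)\kappa g$ and
\[
(I,f,\kappa,\epsilon)=(\R,e^r,0,1),\qquad(\R_+,r,1,0)\qquad\text{or}\qquad(\R_+,\sinh r,1,1).
\]
We abbreviate $c=f'$ and $\beta=\kappa\frac{(n-1)^2}{4}$. In each case,
\begin{equation}\label{ode}
c^2=\kappa+\epsilon f^2,\qquad f''=\epsilon f,\qquad \ric_{\tilde g}=-n\epsilon\tilde g .
\end{equation}
A local orthonormal frame $e_1,\dots,e_n$ of $M$ gives the orthonormal frame $\tilde e_0=\partial_r$, $\tilde e_i=f^{-1}e_i$ of $\widetilde M$, and all components are taken in these frames. A trace-free symmetric $2$-tensor $\tilde h$ on $\widetilde M$ can then be written as
\begin{equation}\label{components}
\tilde h_{00}=a,\qquad\tilde h_{0j}=\omega_j,\qquad\tilde h_{jk}=u_{jk}-\frac an g_{jk},
\end{equation}
where the function $a$, the one-form $\omega$ and the trace-free tensor $u$ live on $M$ and depend on $r$. In particular, $|\tilde h|^2\geq|u|^2+2|\omega|^2$. We write $\partial_r\tilde h$ for the componentwise derivative, and $\|\tilde h\|^2=\int_M|\tilde h|^2\,dV_g$ for fixed $r$.

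\begin{lem}\label{slice}
Every trace-free $\tilde h\in C^\infty_{cs}(S^2\widetilde M)$ satisfies
\begin{equation}\label{sliceineq}
\tilde Q(\tilde h)\geq\int_I\|\partial_r\tilde h\|^2f^n\,dr+\int_IE\,f^{n-2}\,dr,
\end{equation}
where
\[
E=Q(u)-8c\,(\delta u,\omega)+\frac{2(n-1)(n+2)}{n}c^2\|\omega\|^2-2\epsilon f^2\bigl(\|\tilde h\|^2-\|u\|^2\bigr).
\]
If $a$, $\omega$ and $\delta u$ vanish, then equality holds and $\tilde h$ is a $TT$-tensor.
\end{lem}

\begin{proof}
The frame is parallel along $\partial_r$, and
\[
f\tilde\nabla_{\tilde e_i}\tilde e_0=c\,\tilde e_i,\qquad f\tilde\nabla_{\tilde e_i}\tilde e_j=f^{-1}\nabla_{e_i}e_j-c\,g_{ij}\tilde e_0 .
\]
Hence $\tilde\nabla_0\tilde h=\partial_r\tilde h$. With $\alpha=da-2c\omega$ and $S_{ijk}=g_{ij}\omega_k+g_{ik}\omega_j-\frac2n\omega_ig_{jk}$, the other derivatives are
\begin{equation}\label{derivatives}
\begin{aligned}
f\tilde\nabla_i\tilde h_{00}&=\alpha_i,\\
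f\tilde\nabla_i\tilde h_{0j}&=\bigl(\nabla_i\omega_j+\tfrac{n+1}{n}c\,a\,g_{ij}\bigr)-c\,u_{ij},\\
f\tilde\nabla_i\tilde h_{jk}&=\nabla_iu_{jk}+c\,S_{ijk}-\tfrac1n\alpha_ig_{jk}.
\end{aligned}
\end{equation}
The tensor $\nabla u+cS$ is trace-free in $j,k$, so it is orthogonal to $\alpha\otimes g$. We add up the squares, counting the second line twice, and discard $|\alpha|^2$ and the square of the bracket. This leaves
\[
f^2\bigl(|\tilde\nabla\tilde h|^2-|\partial_r\tilde h|^2\bigr)\geq 2c^2|u|^2-4c\langle\nabla\omega,u\rangle+|\nabla u+cS|^2 .
\]
Since $\langle\nabla u,S\rangle=-2\langle\delta u,\omega\rangle$ and $|S|^2=(2n+2-\frac4n)|\omega|^2$, the integral of the right-hand side over $M$ is
\begin{equation}\label{gradient}
\|\nabla u\|^2+2c^2\|u\|^2-8c\,(\delta u,\omega)+\frac{2(n-1)(n+2)}{n}c^2\|\omega\|^2 .
\end{equation}

Let $W$ be the difference between $R$ and the curvature tensor of constant curvature $\kappa$. All traces of $W$ vanish. By \eqref{ode} and the curvature formulas for warped products, $\tilde R$ is the sum of the tensor of constant curvature $-\epsilon$ and a purely tangential tensor with components $f^{-2}W_{ijkl}$. In constant curvature $K$, the operator $\mathring R$ acts on trace-free tensors as $-K$. Therefore
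\begin{equation}\label{curvature}
f^2\langle\mathring{\tilde R}\tilde h,\tilde h\rangle=\epsilon f^2|\tilde h|^2+\langle\mathring Wu,u\rangle=\epsilon f^2|\tilde h|^2+\langle\mathring Ru,u\rangle+\kappa|u|^2 .
\end{equation}
Subtracting twice the integral of \eqref{curvature} from \eqref{gradient} and using $c^2-\kappa=\epsilon f^2$ gives $E$. This proves \eqref{sliceineq}.

If $a=0$ and $\omega=0$, the discarded terms vanish. By \eqref{derivatives}, the divergence of $\tilde h$ then has radial component $cf^{-1}\trace u=0$ and tangential component $f^{-1}\delta u$.
\end{proof}

We turn to the base. Let $D\xi$ be the trace-free part of $\delta^*\xi$, so that $D$ is the adjoint of $\delta$ on trace-free tensors, and let $L=\Delta_H-2(n-1)\kappa$ on one-forms. We use two standard identities for Einstein metrics: the commutation rule $\Delta_E\delta^*=\delta^*L$ (\cite{Lic61}, see also \cite[Section 2]{KS22}) and the Bochner formula $2\delta\delta^*=L+d\delta$. As $\Delta_E$ commutes with taking the trace-free part, they give
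\begin{equation}\label{commute}
\Delta_ED=DL,\qquad 2\,\delta D=L+\frac{n-2}{n}\,d\delta .
\end{equation}

\begin{lem}\label{compact}
If $M$ is compact, then \eqref{A} implies \eqref{B}.
\end{lem}

\begin{proof}
Because $D$ has injective symbol, a trace-free tensor $u$ is the sum of a $TT$-tensor $u_0$ and a tensor $D\xi$ (York's decomposition \cite{Yor73}). By the Hodge theorem, $\xi=\eta+dv$ with $\delta\eta=0$. Put $u_1=D\eta$ and $u_2=Ddv$. The second identity in \eqref{commute} reads
\[
L\eta=2\,\delta u_1,\qquad L\,dv=\frac{n}{n-1}\delta u_2-(n-2)\kappa\,dv .
\]
Thus $\delta u_1$ is coclosed and $\delta u_2$ is exact, whence $(\delta u_1,\delta u_2)=0$ and $(u_1,u_2)=(\delta u_1,dv)=0$. Applying $D$, we get
\[
\Delta_Eu_1=2D\delta u_1,\qquad\Delta_Eu_2=\frac{n}{n-1}D\delta u_2-(n-2)\kappa\,u_2 .
\]
Since $u_0$ is orthogonal to the image of $D$, the three tensors $u_0,u_1,u_2$ are orthogonal both in $L^2$ and for $Q$, and
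\[
Q(u)=Q(u_0)+2\|\delta u_1\|^2+\frac{n}{n-1}\|\delta u_2\|^2-(n-2)\kappa\|u_2\|^2 .
\]
Now use \eqref{A} for $u_0$, together with $2\geq\frac{n}{n-1}$ and $\frac{(n-1)^2}{4}-(n-2)=\frac{(n-3)^2}{4}\geq0$.
\end{proof}

\section{Proof of the main results}\label{section3}
The radial derivative is controlled by a known inequality of Hardy type; compare \cite[Section 3]{Kro17} and, for $f=\sinh$, \cite{BGG17}. We include the proof.

\begin{lem}\label{hardy}
For $\varphi\in C^\infty_{cs}(I)$,
\[
\int_I(\varphi')^2f^n\,dr\geq\int_I\Bigl(\beta+\frac{n^2}{4}\epsilon f^2\Bigr)\varphi^2f^{n-2}\,dr,
\qquad\text{and}\qquad
\inf_{\varphi\neq0}\frac{\int_I(\varphi')^2f^n\,dr}{\int_I\varphi^2f^{n-2}\,dr}=\beta .
\]
\end{lem}

\begin{proof}
With $\psi=f^{n/2}\varphi$, integration by parts and \eqref{ode} give
\[
\int_I(\varphi')^2f^n\,dr=\int_I\Bigl[(\psi')^2+\Bigl(\frac{n(n-2)}{4}\frac{\kappa}{f^2}+\frac{n^2}{4}\epsilon\Bigr)\psi^2\Bigr]dr .
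\]
This proves the inequality if $\kappa=0$. If $\kappa=1$, we also use $f\geq r$ and Hardy's inequality $\int(\psi')^2\geq\frac14\int r^{-2}\psi^2$.

The constant $\frac14$ is sharp, which gives the infimum for $f=r$. For $f=\sinh r$, the quotient of $\varphi(tr)$ converges as $t\to\infty$ to the quotient of $\varphi$ for $f=r$. For $f=e^r$, replacing $\varphi(r)$ by $\varphi(r+t)$ multiplies the quotient by $e^{-2t}$.
\end{proof}

\begin{prop}\label{main}
Let $(\widetilde M,\tilde g)$ be any of the three warped products.
\begin{itemize}
\item[(i)] If $(\widetilde M,\tilde g)$ is stable, then \eqref{A} holds.
\item[(ii)] If \eqref{B} holds, then $\tilde Q(\tilde h)\geq\frac\epsilon2\|\tilde h\|^2_{L^2(\tilde g)}$ for all $\tilde h\in C^\infty_{cs}(S^2\widetilde M)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $u$ be a compactly supported $TT$-tensor on $M$ and $\varphi\in C^\infty_{cs}(I)$. By Lemma \ref{slice}, $\varphi f^2u$ is a $TT$-tensor on $\widetilde M$, and
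\[
0\leq\tilde Q(\varphi f^2u)=\|u\|^2\int_I(\varphi')^2f^n\,dr+Q(u)\int_I\varphi^2f^{n-2}\,dr .
\]
The infimum in Lemma \ref{hardy} yields \eqref{A}.

(ii) The operator $\tilde\Delta_E$ preserves the splitting into trace-free and pure trace tensors, and it acts on the latter as $\tilde\nabla^*\tilde\nabla+2n\epsilon$. So we may take $\tilde h$ trace-free.

Let $n\geq4$. Completing the square gives
\[
\frac{n}{n-1}\|\delta u\|^2-8c\,(\delta u,\omega)\geq-\frac{16(n-1)}{n}c^2\|\omega\|^2 ,
\]
so by \eqref{B},
\[
E\geq-\beta\|u\|^2+\frac{(n-1)(n-6)}{n}\,(\kappa+\epsilon f^2)\cdot2\|\omega\|^2-2\epsilon f^2\|\tilde h\|^2 .
\]
The fraction equals $-\frac32$ for $n=4$ and is larger for $n\geq5$. Since $\frac32\kappa\leq\beta$ and $|u|^2+2|\omega|^2\leq|\tilde h|^2$, we obtain
\begin{equation}\label{Ebound}
E\geq-\Bigl(\beta+\frac72\epsilon f^2\Bigr)\|\tilde h\|^2 .
\end{equation}
We insert this in \eqref{sliceineq} and apply Lemma \ref{hardy} to each component of $\tilde h$. The result is
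\[
\tilde Q(\tilde h)\geq\Bigl(\frac{n^2}{4}-\frac72\Bigr)\epsilon\,\|\tilde h\|^2_{L^2(\tilde g)}\geq\frac\epsilon2\|\tilde h\|^2_{L^2(\tilde g)} .
\]

If $n\leq3$, then $W=0$ and $\tilde g$ has constant curvature $-\epsilon$. Here the classical argument of \cite{Koi78} applies. Integrating by parts and commuting derivatives,
\[
\int_{\widetilde M}|\tilde\nabla\tilde h|^2\geq\int_{\widetilde M}\sum_{p,q,m=0}^n\tilde\nabla_p\tilde h_{qm}\tilde\nabla_q\tilde h_{pm}=\int_{\widetilde M}\bigl(|\tilde\delta\tilde h|^2+(n+1)\epsilon|\tilde h|^2\bigr).
\]
As $\mathring{\tilde R}\tilde h=\epsilon\tilde h$, this gives $\tilde Q(\tilde h)\geq(n-1)\epsilon\|\tilde h\|^2_{L^2(\tilde g)}$.
\end{proof}

\subsection{The Ricci-flat cone and the hyperbolic cone}
\begin{proof}[Proof of Theorems \ref{thmcone} and \ref{thmhyp}]
Here $\beta=\frac{(n-1)^2}{4}$, so the eigenvalue condition is \eqref{A}. It is necessary for stability by Proposition \ref{main}(i). By Lemma \ref{compact} and Proposition \ref{main}(ii) it implies stability, which is strict when $\epsilon=1$.
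\end{proof}

\subsection{The metric $dr^2+e^{2r}g$}
Now $\kappa=\beta=0$. For compact $M$ we already have everything we need. On a noncompact manifold, York's decomposition does not preserve compact supports, and Lemma \ref{compact} needs a substitute.

The proof below combines three known devices. Its first step is Delay's fourth-order operator with values in $TT$-tensors, see \cite[Section 7]{Del26}. Its second step exploits completeness through finite propagation speed, as in \cite{Che73}, and uses the classical convexity argument for the growth of waves, cf.\ \cite{LMP65,Lev74}.

\begin{lem}\label{complete}
If $M$ is complete and Ricci-flat, then \eqref{A} implies \eqref{B}.
\end{lem}

\begin{proof}
In this case $L=\Delta_H=\nabla^*\nabla$. By \eqref{commute}, $\delta D=\frac12\delta d+\frac{n-1}{n}d\delta$, and $\delta\Delta_E=L\delta$ on trace-free tensors. For compactly supported $\xi$ we have $Q(D\xi)=(L\xi,\delta D\xi)$, and so
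\begin{equation}\label{gauge}
0\leq Q(D\xi)=\frac12\|\delta d\xi\|^2+\frac{n-1}{n}\|d\delta\xi\|^2\leq\frac{n-1}{n}\|L\xi\|^2 .
\end{equation}
Let $u$ be trace-free with compact support.

\emph{Step 1: $Q(\Delta_E^2u)\geq0$.} The compactly supported form $\xi=(2\delta d+\frac{n}{n-1}d\delta)\delta u$ satisfies $\delta D\xi=L^2\delta u=\delta\Delta_E^2u$. Hence $u_0=\Delta_E^2u-D\xi$ is a compactly supported $TT$-tensor. It is orthogonal to $\Delta_ED\xi=DL\xi$, so $Q(\Delta_E^2u)=Q(u_0)+Q(D\xi)\geq0$ by \eqref{A} and \eqref{gauge}.

\emph{Step 2: $Q(u)\geq0$.} Suppose instead that $Q(u)=-\gamma^2\|u\|^2<0$ with $\gamma>0$. Since $M$ is complete, $-dt^2+g$ is globally hyperbolic. The Cauchy problem
\[
\ddot w+\Delta_Ew=0,\qquad w(0)=u,\qquad\dot w(0)=\gamma u
\]
therefore has a smooth trace-free solution on $\R\times M$, whose support is compact over bounded time intervals \cite[Theorem 3.2.11]{BGP07}. The energy $\|\dot w\|^2+Q(w)$ is constant in $t$, hence zero. Thus $N=\|w\|^2$ satisfies
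\[
\ddot N=2\|\dot w\|^2-2Q(w)=4\|\dot w\|^2,\qquad\dot N(0)=2\gamma N(0)>0 .
\]
So $N>0$ for $t\geq0$, and $N\ddot N\geq\dot N^2$ by the Cauchy-Schwarz inequality. This means that $\log N$ is convex, and $N(t)\geq N(0)e^{2\gamma t}$ follows.

On the other hand, $\partial_t^4w=\Delta_E^2w$ solves the same wave equation, so its energy $\|\partial_t^5w\|^2+Q(\Delta_E^2w)$ is constant too. By Step 1, $\|\partial_t^5w\|$ is bounded. Hence $\|w\|=O(t^5)$ as $t\to\infty$, a contradiction.

\emph{Step 3.} By Step 2 and \eqref{gauge}, every compactly supported $\xi$ satisfies
\[
0\leq Q(u-D\xi)\leq Q(u)-2(\delta u,L\xi)+\frac{n-1}{n}\|L\xi\|^2 .
\]
Letting $L\xi\to\frac{n}{n-1}\delta u$ in $L^2$ gives \eqref{B}. To see that this approximation is possible, let $\theta\in L^2$ be orthogonal to all such $L\xi$. Then $\theta$ is smooth and $\nabla^*\nabla\theta=0$, so $\|\nabla(\chi\theta)\|=\|d\chi\otimes\theta\|$ for all $\chi\in C^\infty_{cs}(M)$. By completeness, $\chi$ can be chosen equal to $1$ on a given compact set with $\sup|d\chi|$ arbitrarily small. Thus $\nabla\theta=0$ and $(\delta u,\theta)=(u,\nabla\theta)=0$. Hence $\delta u$ lies in the $L^2$-closure of the forms $L\xi$.
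\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexp}]
Condition \eqref{A} holds if $M$ is stable, by definition, and also if $\widetilde M$ is stable, by Proposition \ref{main}(i). It implies \eqref{B} by Lemma \ref{compact} or Lemma \ref{complete}. In turn, \eqref{B} makes $\widetilde M$ strictly stable by Proposition \ref{main}(ii). It also makes $M$ stable, because $Q(u+vg)=Q(u)+n\|dv\|^2$ for trace-free $u$.
\end{proof}

\section{Examples}\label{section4}
All applications in \cite[Section 4]{Kro17} have complete bases, so they are covered by the theorems above. They include the strict stability of complete manifolds with an imaginary Killing spinor, for which Wang \cite{Wan16} has given a spinorial proof. We add an example which explains the completeness assumption in Theorem \ref{thmexp}. It is a perturbation of an annulus in the unstable cone over $S^2\times S^2$ \cite{HHS14}, within the class of doubly warped Ricci-flat metrics studied by B\"ohm \cite{Boh99}.

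\begin{prop}\label{incomplete}
There is an incomplete, strictly stable Ricci-flat manifold $(M^5,g)$ such that $(\R\times M,dr^2+e^{2r}g)$ is unstable.
\end{prop}

\begin{proof}
\emph{The annulus.} Let $g_1+g_2$ be the product metric on $F=S^2\times S^2$ with factors of curvature $3$. The tensor $\sigma=g_1-g_2$ is parallel and $\mathring R\sigma=3\sigma$, while $\mathring R\leq0$ on the pointwise orthogonal complement of $g_1,g_2$. The first positive Laplace eigenvalue of $F$ is $6$. Hence the Einstein operator of $F$ is nonnegative on trace-free tensors that are $L^2$-orthogonal to $\sigma$, and the proof of Lemma \ref{compact} gives \eqref{B} for these tensors, with $\beta=\frac94$.

Let $M=(1,b)\times F$ and $g^0=ds^2+s^2(g_1+g_2)$, with quadratic form $Q^0$. Write a tensor on $M$ as $h=\varphi(s)s^2\sigma+h^\perp$, where $h^\perp$ is $L^2$-orthogonal to $\sigma$ on each slice. By \eqref{derivatives} and \eqref{curvature}, the two parts are $Q^0$-orthogonal. By \eqref{sliceineq} and \eqref{Ebound}, with norms taken over $F$,
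\[
Q^0(h)\geq\|\sigma\|^2q(\varphi)+\int_1^b\Bigl(\|\partial_sh^\perp\|^2-\frac{9}{4s^2}\|h^\perp\|^2\Bigr)s^4\,ds,
\qquad q(\varphi)=\int_1^b\Bigl((\varphi')^2-\frac{6}{s^2}\varphi^2\Bigr)s^4\,ds .
\]
The substitution $\varphi=s^{-3/2}y(\log s)$ turns $q$ into $\int_0^{\log b}((y')^2-\nu^2y^2)$ with $\nu=\sqrt{15}/2$. The same substitution shows that the integral containing $h^\perp$ controls the $L^2$-norm of $h^\perp$. As the curvature is bounded, $Q^0$ is $H^1_0$-coercive on the tensors $h^\perp$.

For $b=e^{\pi/\nu}$, the form $q$ is nonnegative on $H^1_0$, with kernel spanned by $\varphi_0=s^{-3/2}\sin(\nu\log s)$. Moreover, $\int_1^b\varphi_0\varphi_0's^5\,ds=-\frac52\int_1^b\varphi_0^2s^4\,ds\neq0$. So $q$ becomes coercive when a large multiple of $(\int_1^b\varphi\varphi_0's^5\,ds)^2$ is added. This persists for a slightly larger $b$, which we now fix. Then $q$ takes negative values, but for some $C>0$ the form
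\begin{equation}\label{coercive}
Q^0(h)+C\,(h,s^3\varphi_0'\sigma)_{L^2(g^0)}^2
\end{equation}
is coercive on $H^1_0(S^2M)$.

\emph{The perturbation.} A metric $ds^2+\rho_1(s)^2g_1+\rho_2(s)^2g_2$ is Ricci-flat if the functions $k_i=\rho_i'/\rho_i$ satisfy
\[
k_i'+2(k_1+k_2)k_i=3\rho_i^{-2}\quad(i=1,2),\qquad k_1^2+4k_1k_2+k_2^2=3\rho_1^{-2}+3\rho_2^{-2}.
\]
The first two equations propagate the last one. For small $t$, the initial values $\rho_i(1)=1$ and $k_{1,2}(1)=\sqrt{1+t^2/3}\pm t$ thus define a smooth family of Ricci-flat metrics $g^t$ on $[1,b]\times F$. Linearizing the equations gives $g^t=g^0+\frac{2t}{\nu}\varphi_0s^2\sigma+O(t^2)$. With $X=s\partial_s$, it follows that
\[
z^t=\frac{\nu}{2t}\bigl(\mathcal L_Xg^t-2g^t\bigr)\longrightarrow s^3\varphi_0'\sigma\qquad\text{uniformly as }t\to0 .
\]
By \eqref{coercive}, the form $Q^t(h)+C(h,z^t)^2_{L^2(g^t)}$ is coercive for small $t\neq0$. Its second term vanishes if $h$ has compact support and satisfies $\delta h=0$ and $\int_M\trace h\,dV=0$ for $g^t$. So $g=g^t$ is strictly stable.

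Now choose $\varphi\in C^\infty_{cs}((1,b))$ with $q(\varphi)<0$. The tensor $h=s\varphi\,(k_2\rho_1^2g_1-k_1\rho_2^2g_2)$ is divergence-free for $g^t$ and tends to $\varphi s^2\sigma$ as $t\to0$. We fix $t\neq0$ so small that also $Q^t(h)<0$.

\emph{The warped product.} Let $0\neq\psi\in C^\infty_{cs}(\R)$ with $\int\psi e^{5r}dr=0$, and put
\[
\tilde h=(\psi'+5\psi)\,e^{2r}h+\psi\,(\trace h)\,dr\otimes dr .
\]
This tensor is divergence-free, and the integral of its trace is $\int\psi e^{5r}dr\cdot\int_M\trace h\,dV=0$. Replace $\psi(r)$ by $\psi(r+T)$ and call the resulting tensor $\tilde h_T$. As $T\to\infty$,
\[
e^{3T}\tilde Q(\tilde h_T)\longrightarrow\int_\R\Bigl[(\psi'+5\psi)^2Q^t(h)+\psi^2\|d\trace h\|^2\Bigr]e^{3r}\,dr,
\]
since all other terms of $\tilde Q(\tilde h_T)$ contain an additional factor $e^r$. By Poincar\'e's inequality, the limit is negative if $\psi$ is supported in a sufficiently short interval. Hence the warped product is unstable.
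\end{proof}

\end{document}
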